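\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\TV}{\mathbb{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\CA}{\mathrm{C}}

\begin{document}
\title{On the Covert Capacity of Channels with Action-Dependent States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider covert communication over a discrete memoryless channel with action-dependent state information (ADSI), known non-causally or causally at the transmitter, and a secret key of limited or negligible rate. We improve the lower bounds of ZivariFard and Wang. All but one of their information constraints can be removed, and the receiver need not decode the action. We then prove that the multi-letter limit of the new bounds is the covert capacity for every channel and every key rate, and that one letter suffices for several classes of channels. In general the limit cannot be removed. We give a channel whose covert capacity with a negligible key is exactly $1/5$, while the earlier lower bounds equal zero and every finite-letter extension falls short. Finally, we prove that no formula with finitely many auxiliary random variables on bounded alphabets gives the covert capacity, even up to a constant factor. This already holds for channels with five states, three inputs, and no action.
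\end{abstract}

\section{Introduction}
A transmission is covert if an observer, called the warden, cannot tell it from silence. Over a discrete memoryless channel (DMC), this requirement typically limits $N$ channel uses to the order of $\sqrt N$ bits \cite{Bash,Bloch,WWZ}. A transmitter that knows the channel state can reach a positive rate, because it can replace part of the randomness that the warden expects by a signal. Doing so generally consumes a secret key. The question addressed here is what rate is possible when the key is short.

Lee, Wang, Khisti, and Wornell \cite{Lee} found the covert capacity of state-dependent channels for a sufficiently long key, and gave lower bounds for shorter keys. ZivariFard, Bloch, and Nosratinia \cite{ZBN} extracted the key from the state. They obtained the capacity when the receiver also knows the state, and bounds otherwise. The work closest to ours is that of ZivariFard and Wang \cite{ZW}, who extended these bounds to Weissman's channels with action-dependent states \cite{Weissman}. Their main result, \cite[Theorem~1]{ZW}, is a lower bound for non-causal ADSI and a key of negligible rate. For channels without a state, ZivariFard, Wang, and Ashikhmin \cite{ZWA} recently gave a single-letter formula for the whole trade-off between covert rate and key rate. One would like such a formula for channels with states.

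This paper improves the lower bounds, determines the capacity, and shows that the desired formula does not exist.
\begin{enumerate}[i)]
\item Theorems~\ref{thm:nc} and~\ref{thm:c} are single-letter lower bounds with one information constraint. They contain \cite[Theorems~1 and~3]{ZW}, and they can be positive and optimal when those bounds vanish.
\item Theorem~\ref{thm:cap} shows that their multi-letter limit is the covert capacity at every key rate. Corollary~\ref{cor:single} lists cases where one letter is enough. Corollary~\ref{cor:pos} gives a simple sufficient condition for a positive rate with a negligible key.
\item Theorem~\ref{thm:fifth} computes the capacity of a channel on which no finite number of letters is enough.
\item Theorem~\ref{thm:no} rules out every finite-letter formula, whatever its form.
\end{enumerate}

Particular single-letter bounds are known to be suboptimal in other problems, such as superposition coding on product erasure channels \cite{NY} and Marton's inner bound \cite{HLL}. Whole classes of formulas have been excluded for channels with memory, by undecidability arguments \cite{Agarwal,BSP}. We know of no earlier result of the second kind for the capacity of a memoryless channel on fixed alphabets.

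Our coding scheme uses random binning in the manner of \cite{YAG}. Each block carries the bin index needed to decode the preceding one, as in the chaining construction in \cite{MHU}, so no separate key generation step is needed. The converse makes a code exactly covert by random permutations, a device used for steganography in \cite{WM}. For Theorem~\ref{thm:no}, we combine the copy construction of Zhang and Yeung \cite{ZY} with an energy increment argument \cite{Tao} to obtain an approximate Efron--Stein decomposition \cite{ES}. This shows that the capacity oscillates infinitely often, which a finite-letter formula cannot do by Wilkie's theorem \cite{Wilkie}. Related definability questions for entropic regions are considered in \cite{GMM}.

\textit{Notation:} Logarithms are to base 2, $h$ is the binary entropy function, $\TV$ is total variation distance, and $[n]=\{1,\dots,n\}$. We write $X^n=(X_1,\dots,X_n)$, $X_i^j=(X_i,\dots,X_j)$, and $X_{\cE}=(X_i)_{i\in\cE}$. A \emph{$p$-random set} contains each index independently with probability $p$. Random index sets are independent of the variables they index and of each other, and information quantities involving them are implicitly conditioned on them.

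Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the coding theorems. Section~\ref{sec:mask} contains the two impossibility results, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

\section{System Model}\label{sec:model}
All alphabets are finite. An action $A$ produces a state $S$ through $Q_{S|A}$. The state and the input $X$ produce the receiver's output $Y$ and the warden's output $Z$ through $W_{YZ|XS}$. Both stages are memoryless. Silence corresponds to innocent symbols $a_0$ and $x_0$, which induce
\[
Q_0(z)\triangleq\sum_sQ_{S|A}(s|a_0)W_{Z|XS}(z|x_0,s).
\]
As in \cite{ZW}, every output that the warden can observe has positive probability under $Q_0$. Thus $\mu\triangleq\min_zQ_0(z)>0$.

\begin{definition}\label{def:code}
A code of length $N$ has a uniform message $M\in\mathcal M$, a uniform key $K\in\mathcal K$, and local randomness $\Omega$, all independent. It consists of
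\begin{itemize}
\item action encoders $A_t=f_t(M,K,\Omega,S^{t-1})$;
\item channel encoders $X_t=g_t(M,K,\Omega,S^N)$ for non-causal ADSI, or $X_t=g_t(M,K,\Omega,S^t)$ for causal ADSI;
\item a decoder $\hat M=\hat M(Y^N,K)$.
\end{itemize}
The code is \emph{open-loop} if no $f_t$ depends on $S^{t-1}$.
\end{definition}

A rate $R$ is achievable with key rate $R_K$ if some sequence of codes satisfies $\liminf\frac1N\log|\mathcal M|\ge R$, $\limsup\frac1N\log|\mathcal K|\le R_K$, and
\[
\mathbb P(\hat M\ne M)\to0,\qquad \D(P_{Z^N}\|Q_0^{\otimes N})\to0.
\]
The covert capacities $C_\NC(R_K)$ and $C_\CA(R_K)$ are the suprema of the achievable rates for non-causal and causal ADSI. The subscript $\star$ stands for either case, and $C_\star(\infty)\triangleq\sup_{R_K}C_\star(R_K)$. By a diagonal argument the achievable pairs $(R,R_K)$ form a closed set. The setting of \cite{ZW} is $R_K=0$.

\begin{remark}[Timing of the Actions]\label{rem:timing}
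The definition of a code in \cite{ZW} is open-loop. However, the proofs of \cite[Theorems~1 and~3]{ZW} select the actions with a key extracted from earlier states, so they are proofs in the model of Definition~\ref{def:code}. Section~\ref{sec:example} shows that those theorems need this freedom. We therefore make the comparison in this model. Theorem~\ref{thm:cap} also determines the open-loop capacity, and the two models coincide for the channels of Section~\ref{sec:mask}.
\end{remark}

Three elementary facts are used repeatedly.
\begin{lemma}\label{lem:tools}
Let $O$ be any finite random variable.
\begin{enumerate}[(a)]
\item If $\tau=\TV(P,Q_0^{\otimes N})$, then $\D(P\|Q_0^{\otimes N})\le h(\tau)+\tau N\log(|\mathcal Z|/\mu)$.
\item If $\cE$ is $p$-random and independent of $(F^n,O)$, then $\Hh(F_\cE|O)\ge p\,\Hh(F^n|O)$.
\item If $F\in\{\pm1\}$ and $e=\E\big[\E[F|O]^2\big]$, then $e/(2\ln2)\le1-\Hh(F|O)\le e$.
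\end{enumerate}
\end{lemma}
\begin{proof}
For (a), put $Q=Q_0^{\otimes N}$ and write $\D(P\|Q)=\Hh(Q)-\Hh(P)+\sum(P-Q)\log(1/Q)$. Bound the entropy difference by Fano's inequality for a maximal coupling. For (b), use $\Hh(F_\cE|O)=p\sum_i\Hh(F_i|O,F_{\cE\cap[i-1]})$. For (c), the power series of $1-h(\frac{1+x}2)$ in $x^2$ has nonnegative coefficients that sum to one, and its first term is $x^2/(2\ln2)$.
\end{proof}

\section{Main Results}\label{sec:main}
\subsection{ADSI Available Non-Causally at the Transmitter}
\begin{theorem}\label{thm:nc}
Let
\begin{equation}\label{eq:G}
\cG(R_K)\triangleq\left\{\begin{aligned}
&P_{UASVXYZ}=P_{UA}\,Q_{S|A}\,P_{VX|UAS}\,W_{YZ|XS}:\\
&\I(U,V;Z)\le\I(U,V;Y)+R_K,\\
&P_Z=Q_0
\end{aligned}\right\}.
\end{equation}
For every $R_K\ge0$,
\[
C_\NC(R_K)\ge L_\NC(R_K)\triangleq\max_{\cG(R_K)}\big[\I(U,V;Y)-\I(V;A,S|U)\big].
\]
\end{theorem}
The proof is in Appendix~\ref{app:ach}. The variable $U$ is chosen before the state and $V$ after it. The receiver decodes both. Any randomness in the action that they do not describe stays private and costs no key.

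One may take $|\mathcal U|,|\mathcal V|\le|\mathcal A||\mathcal S||\mathcal X|+1$, here and in Theorem~\ref{thm:c}. To see this, apply the support lemma \cite{EK} to $V$ for each value of $U$, and then to $U$, preserving the law of $(A,S,X)$, the objective, and $\I(U,V;Z)-\I(U,V;Y)$. By compactness, the maxima are attained and are right-continuous in $R_K$.

\begin{remark}[Comparison with Earlier Bounds]\label{rem:compare}
Denote the auxiliary variables of \cite[Theorem~1]{ZW} by $U',V'$. That theorem requires $V'$ to be independent of $(A,U')$, and it has two rate bounds and four information constraints. Among them are
\begin{equation}\label{eq:old}
R<\I(A,U',V';Y)-\I(U',V';S|A),\qquad\I(A,U',V';Y)\ge\I(A,U',V';Z).
\end{equation}
Taking $U=A$ and $V=(U',V')$ in Theorem~\ref{thm:nc} shows that \eqref{eq:old} and $P_Z=Q_0$ suffice. The other rate bound, the other three constraints, and the independence requirement can all be deleted. For channels without actions, Theorem~\ref{thm:nc} is the non-causal bound of \cite{Lee} with a randomized input, and it contains the non-causal bounds of \cite{ZBN}. Our gain on such channels comes from Theorem~\ref{thm:cap}.
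\end{remark}

\subsection{ADSI Available Causally at the Transmitter}
\begin{theorem}\label{thm:c}
With $\cG(R_K)$ as in \eqref{eq:G}, for every $R_K\ge0$,
\[
C_\CA(R_K)\ge L_\CA(R_K)\triangleq\max_{\cG(R_K)}\big[\I(U,V;Y)-\I(V;A,S,X|U)\big].
\]
\end{theorem}
Appendix~\ref{app:ach} proves this together with Theorem~\ref{thm:nc}. The only change is that $V$ is now chosen after the input has been sent. The choice $U=(A,U')$, $V=V'$ recovers \cite[Theorem~3]{ZW}, again with only \eqref{eq:old} and $P_Z=Q_0$ retained. The causal bounds of \cite{Lee,ZBN} are recovered in the same way.

\subsection{The Covert Capacity}
A \emph{$k$-letter scheme} consists of a finite random variable $U$, encoders of length $k$ as in Definition~\ref{def:code} with $U$ in place of $(M,K)$, and a finite random variable $V$ generated from $(U,A^k,S^k,X^k)$. Put
\[
T\triangleq(A^k,S^k)\ \text{ for non-causal ADSI},\qquad T\triangleq(A^k,S^k,X^k)\ \text{ for causal ADSI}.
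\]
Let $\cG^{(k)}_\star(R_K)$ be the set of $k$-letter schemes such that
\[
P_{Z^k}=Q_0^{\otimes k},\qquad\I(U,V;Z^k)\le\I(U,V;Y^k)+kR_K,
\]
and define
\[
L^{(k)}_\star(R_K)\triangleq\frac1k\sup_{\cG^{(k)}_\star(R_K)}\big[\I(U,V;Y^k)-\I(V;T|U)\big].
\]
In particular, $L^{(1)}_\star=L_\star$.

\begin{theorem}\label{thm:cap}
For every channel and every $R_K\ge0$,
\begin{equation}\label{eq:cap}
C_\star(R_K)=\lim_{\epsilon\downarrow0}\ \sup_{k\ge1}L^{(k)}_\star(R_K+\epsilon).
\end{equation}
The right side is unchanged if $V$ is required to be constant. If, in addition, the schemes are required to be open-loop, it equals the covert capacity of open-loop codes.
\end{theorem}
Achievability is proved in Appendix~\ref{app:ach} and the converse in Appendix~\ref{app:conv}.

We say that $Y$ is \emph{less noisy} than $Z$ if $\I(O;Y)\ge\I(O;Z)$ for every Markov chain $O-(S,X)-(Y,Z)$.
\begin{corollary}\label{cor:single}
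One letter suffices in the following cases, for every $R_K\ge0$.
\begin{enumerate}[(a)]
\item For every channel, $C_\star(\infty)=L_\star(\infty)$. If $Y$ is less noisy than $Z$, then $C_\star(R_K)=L_\star(\infty)$.
\item If $(A,S)$ is a function of $Y$, then $C_\CA(R_K)=C_\NC(R_K)=L_\NC(R_K)$.
\item If $Z$ is less noisy than $Y$, then $C_\CA(R_K)=L_\CA(R_K)$.
\end{enumerate}
\end{corollary}
The proof is in Appendix~\ref{app:single}. The long-key and causal statements in (a) have counterparts in \cite{ZW}. The non-causal statement includes $Y=Z$, a case in which the bounds of \cite{ZW} are reported not to meet. Part (b) extends the capacity results of \cite{ZBN} for a receiver that knows the state to actions, stochastic encoders, and positive key rates.

The next corollary shows that any advantage of the receiver in mean-square estimation, however small, can replace the key.
\begin{corollary}\label{cor:pos}
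Suppose that for some law $P_AQ_{S|A}P_{X|AS}$ with $P_Z=Q_0$ and some real function $f(A,S,X)$,
\[
\operatorname{Var}\E[f|Y]>\operatorname{Var}\E[f|Z].
\]
Then $C_\star(0)>0$ if and only if $C_\star(\infty)>0$.
\end{corollary}
\begin{proof}
Normalize $f$ so that $\E f=0$ and $|f|\le1$, and call the two variances $\lambda_Y>\lambda_Z$. Assume $C_\star(\infty)>0$. By Theorem~\ref{thm:cap} and Lemma~\ref{lem:signal} in Appendix~\ref{app:ach}, a uniform sign $D$ can be sent in some number $k$ of uses with $P_{Z^k}=Q_0^{\otimes k}$ and $c\triangleq\E[\E[D|Y^k]^2]>0$.

Precede these uses by $d$ independent uses with the given law, and draw a sign $\Xi$ with conditional mean $\prod_{t\le d}f(A_t,S_t,X_t)$. Let $U$ be an independent uniform sign and send $D=U\Xi$. Then $D$ is uniform and independent of $\Xi$ and of the first $d$ uses, so the warden's law is $Q_0^{\otimes(d+k)}$. The conditional mean of $U=D\Xi$ factorizes, and Lemma~\ref{lem:tools}(c) gives
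\[
\I(U;Y^{d+k})\ge c\lambda_Y^d/(2\ln2),\qquad\I(U;Z^{d+k})\le\lambda_Z^d.
\]
Hence $L_\star^{(d+k)}(0)>0$ for large $d$.
\end{proof}

\subsection{Example (The New Single-Letter Bounds Are Strictly Larger)}\label{sec:example}
Let $\nu\in\{1,2\}$ and $\mathcal A=\{a_0\}\cup(\{0,1\}\times[\nu])$, and let the input alphabet be a singleton. The state is $S=(A,\Sigma)$, where $\Sigma$ is a fair bit. If $A=(c,j)$, the warden sees $(c,j)$, while the receiver sees $\Sigma$ and a copy of $c$ erased with probability $1/2$. If $A=a_0$, the channel behaves in the same way with $c$, $j$, and $\Sigma$ replaced by fresh uniform symbols. Thus $Q_0$ is uniform.

Take $A$ uniform on $\{0,1\}\times[\nu]$, $U=c$, and $V=\Sigma$. Then $\I(U,V;Y)=3/2$ and $\I(U,V;Z)=\I(V;T|U)=1$, so Theorems~\ref{thm:nc} and~\ref{thm:c} give rate $1/2$ at $R_K=0$. This is the capacity by Corollary~\ref{cor:single}(a), since here both objectives are at most $\I(U;Y)\le\I(A;Y)\le1/2$.

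For $\nu=2$, the bounds of \cite[Theorems~1 and~3]{ZW} give no positive rate. Indeed, with $\theta=\mathbb P(A\ne a_0)$ and $P_Z=Q_0$,
\[
\I(A,U',V';Y)\le\I(S;Y)\le3\theta/2,\qquad\I(A,U',V';Z)\ge\I(A;Z)=2\theta,
\]
so \eqref{eq:old} forces $\theta=0$.

The case $\nu=1$ justifies Remark~\ref{rem:timing}. Those two theorems now give rate $1/2$, with $U'$ constant and $V'=\Sigma$. In an open-loop scheme, however, $Y^k$ is an erased copy of $Z^k$ together with independent noise. Lemma~\ref{lem:tools}(b) gives $\I(U;Y^k)\le\frac12\I(U;Z^k)$, so the open-loop capacity at $R_K=0$ is zero by Theorem~\ref{thm:cap}.

\section{Masking Channels}\label{sec:mask}
A \emph{masking channel} has no action, and its input alphabet is $\{0,1,x_0\}$. Its state consists of a \emph{mode}, which both outputs reveal, and in two of the three modes a fair bit.
\begin{itemize}
\item In a \emph{pad}, the receiver sees the state bit with probability $\alpha$ and the warden sees it with probability $\alpha'$. Otherwise they see erasures.
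\item In a \emph{key}, the receiver sees the state bit and the warden does not.
\item In a \emph{slot}, the \emph{slot bit} equals the input if the input is $0$ or $1$, and is a fresh fair bit if the input is $x_0$. The warden sees the slot bit. The receiver sees it with probability $\beta$, and otherwise sees an erasure.
\end{itemize}
Erasures are independent, and the input has no effect in pads and keys. There are at most five states. The condition $P_{Z^k}=Q_0^{\otimes k}$ says that, given the modes, the slot bits are uniform and independent of the warden's view of the pads.

These channels admit the following causal \emph{masking scheme}. Let $U=(U_1,\dots,U_k)$ be independent fair bits, and assign a degree to each slot. In a slot of degree $d$ at time $t$, send the modulo-two sum of $U_t$ and the $d$ earliest unused pad bits. If too few are available, send $x_0$ and call the slot unserved. This scheme has $P_{Z^k}=Q_0^{\otimes k}$. An observer learns $U_t$ if it sees the slot bit and all $d$ pad bits, and otherwise learns nothing about $U_t$. Therefore a served slot of degree $d$ contributes
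\begin{equation}\label{eq:mask}
\beta\alpha^d\ \text{ to }\ \I(U;Y^k),\qquad(\alpha')^d\ \text{ to }\ \I(U;Z^k),
\end{equation}
with $0^0=1$. In both applications below, pad bits are requested no faster than they arrive. By the strong law of large numbers, only $o(k)$ slots are then unserved.

\subsection{A Channel on Which No Finite Number of Letters Suffices}
\begin{theorem}\label{thm:fifth}
Consider the masking channel with pad probability $2/5$, slot probability $3/5$, $\alpha=\beta=1/2$, and $\alpha'=0$. Then $C_\CA(0)=C_\NC(0)=1/5$. For every $k$, with $N_k\sim\mathrm{Binomial}(k,2/5)$,
\[
L^{(k)}_\star(0)\le\frac1{2k}\,\E\min\{N_k,k-N_k\}<\frac15.
\]
In particular $L_\star(0)=0$, so the lower bounds of \cite{Lee,ZBN,ZW} give no positive rate at $R_K=0$.
\end{theorem}
\begin{proof}
Use the masking scheme with the degrees $1,1,0$ repeated cyclically. By \eqref{eq:mask},
\[
\tfrac1k\I(U;Y^k)\to\tfrac25\cdot\tfrac14+\tfrac15\cdot\tfrac12=\tfrac15,\qquad\tfrac1k\I(U;Z^k)\to\tfrac15.
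\]
Theorem~\ref{thm:cap} gives $C_\CA(0)\ge1/5$.

Conversely, take a scheme in $\cG^{(k)}_\star(\epsilon)$ and put $O=(U,V)$. Since $U$ is independent of $S^k$, the objective is at most $\I(O;Y^k)-\I(O;S^k)$. By the key constraint, this is at most
\[
\Phi+k\epsilon,\qquad\text{where}\quad\Phi\triangleq2\I(O;Y^k)-\I(O;S^k)-\I(O;Z^k).
\]
Each of $Y^k,S^k,Z^k$ determines the modes, so conditioning all three terms on the modes does not change $\Phi$. Fix a mode sequence with $m$ pads and $n$ slots. Let $\Sigma$ be the vector of pad bits and $F$ the vector of slot bits; each is uniform. The receiver sees $(\Sigma_\cE,F_\cB)$ for $\frac12$-random sets $\cE$ and $\cB$. The conditional value of $\Phi$ is therefore at most
\begin{equation}\label{eq:phi}
\Hh(\Sigma|O)+\Hh(F|O)-2\Hh(\Sigma_\cE,F_\cB|O).
\end{equation}
By Lemma~\ref{lem:tools}(b),
\begin{align*}
2\Hh(\Sigma_\cE,F_\cB|O)&\ge2\Hh(\Sigma_\cE|O)+\Hh(F|\Sigma_\cE,O)\\
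&=\Hh(\Sigma_\cE|O)+\Hh(F|O)+\Hh(\Sigma_\cE|F,O)\\
&\ge\Hh(\Sigma|O)+\Hh(F|O)-\tfrac12\I(\Sigma;F|O).
\end{align*}
So \eqref{eq:phi} is at most $\frac12\min\{m,n\}$, and
\[
L^{(k)}_\star(\epsilon)\le\frac1{2k}\,\E\min\{N_k,k-N_k\}+\epsilon.
\]
The expectation is less than $\E N_k=2k/5$, and it is zero for $k=1$. Theorem~\ref{thm:cap} gives $C_\NC(0)\le1/5$.
\end{proof}

\subsection{Nonexistence of a Finite-Letter Formula}
Theorem~\ref{thm:fifth} leaves open the possibility of a different formula with more auxiliary variables. To exclude it, we adopt a broad definition.

\begin{definition}\label{def:finite}
Fix the channel alphabets. A real function of the entries of $(Q_{S|A},W_{YZ|XS})$ is \emph{finite-letter} if its graph is definable in $\mathbb R_{\exp}$. That is, the graph is described by a finite formula built from real variables and constants, $+$, $\times$, $\exp$, $=$, $<$, logical connectives, and quantifiers over $\mathbb R$.
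\end{definition}

Logarithms, entropies, suprema, and infima can all be expressed by such formulas. The definition therefore covers every expression formed by finitely many maximizations and minimizations of information quantities, under information or polynomial constraints, provided that the auxiliary alphabets are bounded in terms of the channel alphabets. It covers the $k$-letter extension of such an expression for each fixed $k$ as well. We use the theorem of Wilkie \cite{Wilkie} that $\mathbb R_{\exp}$ is o-minimal: \emph{every subset of $\mathbb R$ definable in $\mathbb R_{\exp}$ is a finite union of points and intervals.}

\begin{theorem}\label{thm:no}
Let $c\ge1$. For non-causal ADSI, and likewise for causal ADSI, there is no finite-letter function $\Psi$ such that
\[
\Psi\le C_\star(0)\le c\,\Psi
\]
on all masking channels. In particular, the covert capacity is not finite-letter.
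\end{theorem}

The reason is that the degree in \eqref{eq:mask} is an integer. The next lemma shows that no code can imitate a fractional degree, even when the receiver has a small amount of side information. It is proved in Appendix~\ref{app:degree}.

\begin{lemma}[Integer Degrees]\label{lem:degree}
Let $\alpha=1/q$ for an integer $q\ge2$, let $d\ge1$ be an integer, and let $\eta>0$. There is a constant $\Gamma=\Gamma(q,d,\eta)$ with the following property for all $m,n$. Let $\Sigma$ be a vector of $m$ independent bits, jointly distributed with a binary vector $F=(F_1,\dots,F_n)$ and a finite random variable $J$. Let $\cE$ and $\cE'$ be $\alpha$-random and $\alpha^2$-random subsets of $[m]$, independent of $(\Sigma,F,J)$. Then
\begin{equation}\label{eq:degree}
\sum_{i=1}^n\big[1-\Hh(F_i|\Sigma_\cE,J)\big]\le(\alpha^{d+1}+\eta)n+2\alpha^{-d}\big[n-\Hh(F|\Sigma_{\cE'})+\Gamma\,\I(J;\Sigma,F)\big].
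\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Fix an integer $q>9c^2$, and put $\alpha=1/q$ and $\alpha'=\alpha^2$. For $0<\kappa\le1/4$ and $0<\beta<1$, let slots, keys, and pads have probabilities $\kappa$, $\kappa^2$, and $1-\kappa-\kappa^2$. Write $C(\kappa,\beta)$ for the capacity $C_\star(0)$ of this channel. We show that for every integer $d\ge1$,
\begin{align}
C(\kappa,\beta)&\ge\beta\kappa^{3/2}\quad\text{for all }\beta,&&\text{if }\kappa=\alpha^{2d},\label{eq:high}\\
\limsup_{\beta\downarrow0}\frac{C(\kappa,\beta)}{\beta}&\le3\sqrt\alpha\,\kappa^{3/2},&&\text{if }\kappa=\alpha^{2d+1}.\label{eq:low}
\end{align}

\emph{Proof of \eqref{eq:high}.} Use the masking scheme with all degrees equal to $d$. There are enough pads because $d\kappa\le1/4$. Let $V$ consist of the modes and the key bits. As $V$ is a function of $Y^k$ and also of $S^k$, the objective equals $\I(U;Y^k)=k\kappa\beta\alpha^d-o(k)$. The key constraint holds with $R_K=0$, because
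\[
\I(U,V;Z^k)-\I(U,V;Y^k)\le\I(U;Z^k)-\Hh(V|U,Z^k)\le k\kappa\alpha^{2d}-k\kappa^2=0.
\]
Theorem~\ref{thm:cap} gives \eqref{eq:high}.

\emph{Proof of \eqref{eq:low}.} By Theorem~\ref{thm:cap}, it suffices to bound $\I(U;Y^k)$ over schemes in $\cG^{(k)}_\NC(\epsilon)$ with $V$ constant. Recall that $U$ is independent of the states. Condition on a mode sequence with $n$ slots and $\ell$ keys. Let $\Sigma$ be the pad bits, let $F$ be the slot bits, and let $O$ consist of $U$ and the key bits. The receiver sees the key bits, $\Sigma_\cE$, and $F_\cB$, where $\cB$ is $\beta$-random. The warden sees $\Sigma_{\cE'}$ and $F$. With $J=(\cB,F_\cB)$,
\begin{align}
\I(U;Y^k)&\le\beta n-\Hh(F_\cB|O,\Sigma_\cE)
=\beta\sum_{i=1}^n\big[1-\Hh(F_i|O,\Sigma_\cE,F_{\cB\cap[i-1]})\big]\nonumber\\
&\le\beta\sum_{i=1}^n\big[1-\Hh(F_i|O,\Sigma_\cE,J)\big].\label{eq:rx}
\end{align}
Also $\I(J;\Sigma,F|O)\le\beta n$. Exact covertness gives $\Hh(F|\Sigma_{\cE'})=n$, and hence
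\begin{equation}\label{eq:wd}
n-\Hh(F|O,\Sigma_{\cE'})\le n-\Hh(F|U,\Sigma_{\cE'})+\ell=\I(U;Z^k)+\ell.
\end{equation}
Given any value of $O$, the pad bits are still independent. Apply Lemma~\ref{lem:degree} for each such value, use \eqref{eq:rx} and \eqref{eq:wd}, and average over the modes. We have $\E n=k\kappa$, $\E\ell=k\kappa^2$, and $\I(U;Z^k)\le\I(U;Y^k)+k\epsilon\le k(\kappa\beta+\epsilon)$. The resulting bound on $\frac1k\I(U;Y^k)$ does not depend on $k$, and letting $\epsilon\downarrow0$ yields
\[
C(\kappa,\beta)\le\beta\kappa\Big[\alpha^{d+1}+\eta+2\alpha^{-d}\big(\kappa+(1+\Gamma)\beta\big)\Big].
\]
Divide by $\beta$, let $\beta\downarrow0$, and then let $\eta\downarrow0$. For $\kappa=\alpha^{2d+1}$, the bracket tends to $3\alpha^{d+1}=3\sqrt{\alpha\kappa}$. This proves \eqref{eq:low}.

Now suppose that $\Psi$ exists. The channel entries are polynomials in $(\kappa,\beta)$, so the set
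\[
\big\{\kappa\in(0,\tfrac14]:\ \exists\beta_0\in(0,1)\ \forall\beta\in(0,\beta_0),\ c\,\Psi(\kappa,\beta)\ge\beta\kappa^{3/2}\big\}
\]
is definable in $\mathbb R_{\exp}$. By \eqref{eq:high}, it contains $\alpha^{2d}$ for every $d\ge1$. By \eqref{eq:low} and $3c\sqrt\alpha<1$, it contains none of the points $\alpha^{2d+1}$, $d\ge1$. It is therefore not a finite union of points and intervals, which contradicts Wilkie's theorem.
\end{proof}

\begin{remark}[Scope]
The bound on the auxiliary alphabets matters. Theorem~\ref{thm:no} does not exclude optimization over an integer parameter, as in \eqref{eq:cap}, or logical characterizations with unbounded alphabets, as in \cite{Li}.
\end{remark}

\section{Conclusions}\label{sec:conc}
We have improved the known lower bounds for covert communication with ADSI and shown that the multi-letter limit of the new bounds is the covert capacity at every key rate. The limit reduces to one letter for the classes in Corollary~\ref{cor:single}. In general no finite-letter formula comes within a constant factor of it. We have not determined whether the capacity is computable, or whether its positivity has a finite-letter characterization.

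\appendices
\section{Proof of Theorems~\ref{thm:nc} and~\ref{thm:c} and Achievability in Theorem~\ref{thm:cap}}\label{app:ach}
Fix a $k$-letter scheme with $P_{Z^k}=Q_0^{\otimes k}$. We regard $k$ channel uses as one letter and write $X,Y,Z$ for $X^k,Y^k,Z^k$. Put
\[
\rho\triangleq\I(U,V;Y)-\I(V;T|U),\qquad\Delta\triangleq\big[\I(U,V;Z)-\I(U,V;Y)\big]^+,
\]
and assume $\rho>0$. We show that $(\rho/k,\Delta/k)$ is achievable. Since the achievable set is closed, this proves all three claims.

We use the following standard fact about random binning; see \cite{CK,YAG}.
\begin{lemma}\label{lem:bin}
Let $(F_i,O_i)$, $i\in[n]$, be i.i.d.\ on finite alphabets, and let $\phi$ be a uniformly random map into $\{0,1\}^{\lfloor nr\rfloor}$. If $r<\Hh(F|O)$ or $r=0$, the expected total variation distance between the law of $(\phi(F^n),O^n)$ and $\mathrm{Unif}\times P_{O^n}$ is exponentially small in $n$. If $r>\Hh(F|O)$, then $F^n$ can be recovered from $(\phi(F^n),O^n)$ with exponentially small expected error probability.
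\end{lemma}

The next lemma is used to end the chain of blocks.
\begin{lemma}\label{lem:signal}
If $\rho>0$, there are two encoders of length $k$, indexed by $D=\pm1$, such that a uniform $D$ gives $P_Z=Q_0^{\otimes k}$ and $\I(D;Y)>0$. They are causal if the scheme is causal, and open-loop if the scheme is open-loop.
\end{lemma}
\begin{proof}
If $\I(U;Y)>0$, choose values $u,u'$ of positive probability that induce different laws of $Y$. Move a small mass from $u$ to $u'$ when $D=1$, and the same mass from $u'$ to $u$ when $D=-1$.

Otherwise $\I(V;Y|U)>\I(V;T|U)$, so $V-(U,T)-Y$ is not a Markov chain. This can happen only in the non-causal case. For some value of $(U,T)$ of positive probability, two inputs $x,x'$ in the support of $P_{X|UT}$ must then induce different laws of $Y$. Move a small conditional mass between $x$ and $x'$ in the same way. In both cases, averaging over $D$ restores the original law.
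\end{proof}

\subsection{Codebook Generation}
Fix $0<\delta<\rho/3$ and set
\begin{align*}
r_1&=[\Hh(U)-\delta]^+,& r_2&=[\Hh(V|U,T)-\delta]^+,\\
r_L&=\Hh(U,V|Y)+\delta,& r_0&=\min\{r_L,[\Hh(U,V|Z)-\delta]^+\}.
\end{align*}
Then
\begin{equation}\label{eq:rates}
r_1+r_2-r_L\ge\rho-3\delta,\qquad r_L-r_0\le\Delta+2\delta.
\end{equation}
Let $G'=\phi_1(U^n)$, $G''=\phi_2(V^n)$, and $L=\phi_3(U^n,V^n)$ be bin indices of rates $r_1$, $r_2$, and $r_L$. Put $G=(G',G'')$. Write $L=(L',L'')$, where $L'$ consists of the first $\lfloor nr_0\rfloor$ bits.

Let $\bar P$ be the i.i.d.\ law of $n$ letters. By Lemma~\ref{lem:bin} and Markov's inequality, the three maps can be fixed so that, under $\bar P$ and for an exponentially small $\epsilon_n$,
\begin{enumerate}[(P1)]
\item $G'$ is within $\epsilon_n$ of uniform;
\item $(G'',U^n,T^n)$ is within $\epsilon_n$ of $\mathrm{Unif}\times\bar P_{U^nT^n}$;
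\item $(L',Z^n)$ is within $\epsilon_n$ of $\mathrm{Unif}\times Q_0^{\otimes kn}$;
\item $(U^n,V^n)$ is recovered from $(L,Y^n)$ with error probability at most $\epsilon_n$.
\end{enumerate}
Here and below, distances are in total variation.

\subsection{Encoding}
A string $g=(g',g'')$ is sent in one block as follows. Draw $U^n$ from $\bar P(\cdot|G'=g')$. Produce $T^n$ by running the scheme independently on each letter $U_i$. Then draw $V^n$ from $\bar P(\cdot|U^n,T^n,G''=g'')$. In the non-causal case, finally draw $X^n$ through $P_{X|UTV}$. In the causal case, $X^n$ is part of $T^n$ and has already been sent. Conditional laws on null events are chosen arbitrarily.

The law $\bar P$ factors as
\[
\bar P_{G'}\,\bar P_{U^n|G'}\,\bar P_{T^n|U^n}\,\bar P_{G''|U^nT^n}\,\bar P_{V^n|U^nT^nG''}\,\bar P_{X^nY^nZ^n|U^nT^nV^n}.
\]
For a uniform $g$, our procedure replaces the first and fourth factors by uniform laws. By (P1) and (P2), its joint law is within $2\epsilon_n$ of $\bar P$.

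We transmit $B$ blocks. After block $b$, compute its index $L_b$ and put $\tilde L_b=(L_b',L_b''\oplus K_b)$, where $K_b$ is a fresh part of the key. Block $b$ sends
\[
g_b=(M_b,\tilde L_{b-1}),
\]
where $M_b$ is a fresh part of the message and $\tilde L_0$ consists of uniform local bits. By \eqref{eq:rates}, each block carries at least $n(\rho-3\delta)-2$ message bits and uses at most $n(\Delta+2\delta)+1$ key bits.

It remains to deliver $\tilde L_B$. Encode it with a binary channel code, encrypt every code bit with a fresh key bit, and send the resulting bits with the encoders of Lemma~\ref{lem:signal}. A receiver who knows the key sees a DMC of capacity at least $\I(D;Y)>0$. So $O(n)$ channel uses and $O(n)$ key bits give vanishing maximal error probability, with constants independent of $B$. In this final phase the warden's outputs are exactly i.i.d.\ $Q_0$, independently of all earlier outputs.

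If the scheme is open-loop and $V$ is constant, no $L_b$ depends on a state, and the whole code is open-loop.

\subsection{Covert Analysis}
Let $Z_b^n$ be the warden's output in block $b$. We claim that $(Z_1^n,\dots,Z_b^n,\tilde L_b)$ is within $3b\epsilon_n$ of $Q_0^{\otimes knb}\times\mathrm{Unif}$. This holds for $b=0$.

Block $b+1$ depends on the past only through $g_{b+1}$. At a cost of $3b\epsilon_n$, we may take $g_{b+1}$ to be uniform and independent of the earlier outputs. At a further cost of $2\epsilon_n$, we may give the block the law $\bar P$. By (P3) and the encryption of $L''_{b+1}$, the pair $(Z_{b+1}^n,\tilde L_{b+1})$ is then within $\epsilon_n$ of $Q_0^{\otimes kn}\times\mathrm{Unif}$. This proves the claim.

For fixed $B$, the total length $N$ is $O(n)$ and $\TV(P_{Z^N},Q_0^{\otimes N})\le3B\epsilon_n$. Lemma~\ref{lem:tools}(a) gives $\D(P_{Z^N}\|Q_0^{\otimes N})\to0$.

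\subsection{Decoding}
The receiver first decodes $\tilde L_B$. For $b=B,\dots,1$, it removes $K_b$ to obtain $L_b$, recovers $(U^n,V^n)$ of block $b$ by (P4), and computes $g_b=(M_b,\tilde L_{b-1})$. The preceding analysis shows that block $b$, together with $g_b$, is within $3b\epsilon_n$ of $\bar P$. When this step is run with the true $L_b$, it therefore fails with probability at most $(3b+1)\epsilon_n$. By the union bound the error probability vanishes as $n\to\infty$.

Other code lengths are obtained by appending innocent symbols. Letting $B\to\infty$ removes the cost of the final phase, and letting $\delta\to0$ gives the pair $(\rho/k,\Delta/k)$.

\section{Proof of the Converse in Theorem~\ref{thm:cap}}\label{app:conv}
Take codes of length $n$ that achieve $(R,R_K)$. We interleave $m$ copies of a code and change a small fraction of their symbols so that the warden's law becomes exactly $Q_0^{\otimes k}$, where $k=mn$. Asymptotic notation refers to $m\to\infty$ followed by $n\to\infty$.

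\subsection{Target Distributions}
In the non-causal case, let $P_t$ be the law of $(A_t,S_t,X_t)$ under the code. In the causal case, write $X_t=\xi_t(S_t)$, where the random map $\xi_t:\mathcal S\to\mathcal X$ is determined before $S_t$ is drawn, and let $P_t$ be the law of $(A_t,\xi_t)$. We have
\[
\sum_{t=1}^n\D(P_{Z_t}\|Q_0)\le\D(P_{Z^n}\|Q_0^{\otimes n})\to0.
\]
By compactness there are laws $P'_t$ of the same form as $P_t$ that induce $Q_0$ exactly and satisfy $v_n\triangleq\max_t\TV(P_t,P'_t)\to0$.

To \emph{retype} a vector to a law $P'$, draw independently the type of an i.i.d.\ $P'$ vector of the same length. Then choose uniformly among the vectors of this type that are closest to the given vector in Hamming distance. The fraction of entries changed is the total variation distance between the two types. The operation commutes with permutations. Hence, if the given vector is exchangeable conditionally on some variables, the output is i.i.d.\ $P'$ and independent of those variables.

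\subsection{An Exactly Covert Scheme}
Run $m$ independent copies of the code, and let $\pi_1,\dots,\pi_n$ be independent uniform permutations of $[m]$. Let $U$ consist of the permutations and the messages and keys of all copies. Arrange the $k$ channel uses in $n$ consecutive rows of length $m$. Position $j$ of row $t$ serves step $t$ of copy $\pi_t(j)$. The symbols that the copies propose are corrected in two steps.

\emph{Actions.} Before row $t$ is sent, retype its proposed actions to $P'_t(a)$. A copy whose action is unchanged is given the true state. Any other copy is given a state that the transmitter simulates from its proposed action. The copies thus evolve as independent runs of the original code, independently of the permutations.

\emph{Inputs.} In the causal case, before row $t$ is sent, group its positions by their actual action $a$. Within each group, retype the proposed maps to $P'_t(\xi|a)$. In the non-causal case, wait until all states are known, and group the positions of each row $t$ by their actual pair $(a,s)$. Within each group, retype the proposed inputs to $P'_t(x|a,s)$.

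The fresh permutation $\pi_t$ makes the proposals of row $t$ exchangeable given the earlier rows. So the actual actions of that row are i.i.d.\ and independent of the earlier rows. In the causal case the same follows for the actual pairs $(a,\xi)$. In the non-causal case, the joint law of the actual actions, actual states, and proposed inputs is invariant under permuting each row separately. Each group is therefore exchangeable given all actual actions and states and the proposals in all other groups. In both cases the actual triples $(A,S,X)$ are independent, with the law induced by $P'_t$ in row $t$. Hence $P_{Z^k}=Q_0^{\otimes k}$. The construction is causal if the code is, and open-loop if the code is.

\subsection{Rates}
As $m\to\infty$, the types in row $t$ tend to $P_t$ for the copies and to $P'_t$ for the actual symbols. The two steps therefore change expected fractions of at most $v_n+o(1)$ and $2v_n+o(1)$ of the positions.

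Couple the channel noise so that the actual outputs equal the outputs of the copies at all unchanged positions. Two random vectors in $\mathcal Y^k$ that differ in an expected fraction $\gamma$ of positions have conditional entropies within $k(h(\gamma)+\gamma\log|\mathcal Y|)$ of each other, by Fano's inequality. Writing $Y^n,Z^n$ for the outputs of the original code, we obtain
\[
\Hh(Y^k|U)=m\Hh(Y^n|M,K)+o(k),\qquad\Hh(Z^k|U)=m\Hh(Z^n|M,K)+o(k).
\]
The actual outputs are independent, so continuity of entropy gives $\Hh(Y^k)\ge m\Hh(Y^n)-o(k)$. Covertness of the code gives $\Hh(Z^n)=n\Hh(Q_0)+o(n)$, so $\Hh(Z^k)=m\Hh(Z^n)+o(k)$. By Fano's inequality for the message,
\begin{align*}
\I(U;Y^k)&\ge m\I(M,K;Y^n)-o(k)\ge m\log|\mathcal M|-o(k),\\
\I(U;Z^k)&=m\I(M,K;Z^n)+o(k)\le m\log|\mathcal M|+kR_K+o(k).
\end{align*}
For every $\epsilon>0$, we have thus found a scheme in $\cG^{(k)}_\star(R_K+\epsilon)$ with $V$ constant and rate at least $R-\epsilon$.

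\section{Proof of Corollary~\ref{cor:single}}\label{app:single}
Achievability follows from Theorems~\ref{thm:nc} and~\ref{thm:c}; the key constraint is automatic when $Y$ is less noisy than $Z$. For the converses, Theorem~\ref{thm:cap} allows us to start from a scheme in $\cG^{(k)}_\star(R_K+\epsilon)$ with $V$ constant. Write $T_t=(A_t,S_t)$ in the non-causal case and $T_t=(A_t,S_t,X_t)$ in the causal case. We choose $U_t,V_t$ such that
\begin{align}
\Hh(Y^k|U)&\ge\sum_t\big[\Hh(Y_t|U_t,V_t)+\I(V_t;T_t|U_t)\big],\label{eq:s1}\\
\Hh(Z^k|U)-\Hh(Y^k|U)&\le\sum_t\big[\Hh(Z_t|U_t,V_t)-\Hh(Y_t|U_t,V_t)\big].\label{eq:s2}
\end{align}
In each choice below, $S_t$ has law $Q_{S|A}(\cdot|A_t)$ given $(U_t,A_t)$, and $(U_t,V_t,A_t)-(S_t,X_t)-(Y_t,Z_t)$ is a Markov chain. Choose $t$ uniformly and append it to $U_t$. The resulting single-letter law has $P_Z=Q_0$, $k\Hh(Z)=\Hh(Z^k)$, and $k\Hh(Y)\ge\Hh(Y^k)$. By \eqref{eq:s1}, its objective is at least $\frac1k\I(U;Y^k)$. By \eqref{eq:s2}, it lies in $\cG(R_K+\epsilon)$. Right-continuity of $L_\star$ then completes the proof.

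We will use the telescoping identity
\begin{equation}\label{eq:tele}
\Hh(Z^k|O)-\Hh(Y^k|O)=\sum_t\big[\Hh(Z_t|O,Y^{t-1},Z_{t+1}^k)-\Hh(Y_t|O,Y^{t-1},Z_{t+1}^k)\big].
\end{equation}

\emph{Part (a).} Only \eqref{eq:s1} is needed. In the causal case, take $U_t=(U,Y^{t-1})$ and $V_t$ constant. In the non-causal case, take $U_t=(U,T^{t-1})$ and $V_t=Y_{t+1}^k$; compare the treatment of adaptive actions without covertness in \cite{CM}. Equality in \eqref{eq:s1} then follows from the Csisz\'ar sum identity
\[
\sum_t\I(T^{t-1};Y_t|U,Y_{t+1}^k)=\sum_t\I(Y_{t+1}^k;T_t|U,T^{t-1}).
\]

\emph{Part (b).} Consider a non-causal scheme, and take $U_t=(U,T^{t-1})$ and $V_t=(T^k,Y^{t-1},Z_{t+1}^k)$. Since $Y^k$ determines $T^k$,
\[
\Hh(Y^k|U)=\Hh(T^k|U)+\Hh(Y^k|U,T^k),\qquad\Hh(Z^k|U)\le\Hh(T^k|U)+\Hh(Z^k|U,T^k).
\]
The first relation gives \eqref{eq:s1}. Both together, with \eqref{eq:tele} for $O=(U,T^k)$, give \eqref{eq:s2}.

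In the resulting single-letter law, $V$ determines $(A,S)$. Write $V$ as a function of $(U,A,S)$ and a finite variable $O$ independent of $(U,A,S)$, and generate $X$ from $(U,V)$. Replace $(U,V)$ by $\tilde U=(U,O)$ and $\tilde V=(A,S)$. This preserves the mutual informations with $Y$ and with $Z$, and
\[
\I(\tilde V;A,S,X|\tilde U)=\Hh(A,S|U)=\I(V;A,S|U).
\]
Hence $C_\NC(R_K)\le L_\CA(R_K)$, which proves (b).

\emph{Part (c).} Take $U_t=(U,Y^{t-1})$ and $V_t$ constant, so that \eqref{eq:s1} is an equality. Since $Z$ is less noisy than $Y$, we have $\I(Z_{t+1}^k;Z_t|U_t)\ge\I(Z_{t+1}^k;Y_t|U_t)$. Together with \eqref{eq:tele} for $O=U$, this gives \eqref{eq:s2}.

\section{Proof of Lemma~\ref{lem:degree}}\label{app:degree}
Assume $n\ge1$ and regard each $F_i$ as a sign $\pm1$. Put $s=4d^2$, $r=q^2s$, and $\Lambda=\frac43\alpha^{-d}$. Choose $\zeta>0$ with $8^r(1+\Lambda)\sqrt\zeta\le\eta$, and put $\Gamma=2^{2^r/\zeta}$.

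\subsection{Reduction to a Bounded Number of Variables}
Give each index in $[m]$ an independent uniform color in $[r]$. For $I\subseteq[r]$, let $\Sigma^I$ denote the bits whose colors lie in $I$. For a fixed $I$, the set of their indices is $(|I|/r)$-random. Let $\mathbf I$ and $\mathbf I'$ be uniformly random subsets of $[r]$ of sizes $qs$ and $s$. It suffices to prove \eqref{eq:degree} for every fixed coloring, with $\Sigma^{\mathbf I},\Sigma^{\mathbf I'}$ in place of $\Sigma_\cE,\Sigma_{\cE'}$, and then to average over colorings.

For random vectors in $\mathbb R^n$, use the inner product $\langle f,g\rangle=\frac1n\sum_i\E[f_ig_i]$. Let $\Pi_I$ denote conditional expectation given $(\Sigma^I,J)$, and put
\[
f_I\triangleq\Pi_IF,\qquad e(I)\triangleq\|f_I\|^2\le1.
\]

\subsection{Enlarging the Side Information}
We enlarge $J$ until
\begin{equation}\label{eq:commute}
\|\Pi_{I'}f_I-f_{I\cap I'}\|^2\le\zeta\qquad\text{for all }I,I'\subseteq[r].
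\end{equation}
Suppose that a pair $I,I'$ violates \eqref{eq:commute}. Draw $\Sigma^*$ from the conditional law of $\Sigma^{I'\setminus I}$ given $(\Sigma^I,J)$, conditionally independently of $(\Sigma,F)$, and replace $J$ by $(J,\Sigma^*)$.

This at most doubles $\I(J;\Sigma,F)$. Indeed, $\Sigma^I$ and $\Sigma^{I'\setminus I}$ are independent, so
\[
\I(\Sigma^*;\Sigma,F|J)=\I(\Sigma^{I'\setminus I};\Sigma^I|J)\le\I(\Sigma^{I'\setminus I};J|\Sigma^I)\le\I(J;\Sigma,F).
\]
No value of $e$ decreases. By conditional independence, the new value of $f_{I\cap I'}$ is $\E[f_I|\Sigma^{I\cap I'},J,\Sigma^*]$. Since $(\Sigma^I,J,\Sigma^*)$ has the same law as $(\Sigma^I,J,\Sigma^{I'\setminus I})$, its squared norm is
\[
\|\Pi_{I'}f_I\|^2=e(I\cap I')+\|\Pi_{I'}f_I-f_{I\cap I'}\|^2>e(I\cap I')+\zeta.
\]
The equality holds because $\Pi_{I\cap I'}\Pi_{I'}f_I=f_{I\cap I'}$. As $\sum_Ie(I)\le2^r$, the process stops after at most $2^r/\zeta$ steps. It produces a variable $J^*$ that contains $J$, satisfies \eqref{eq:commute}, and has
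\begin{equation}\label{eq:cost}
\I(J^*;\Sigma,F)\le\Gamma\,\I(J;\Sigma,F).
\end{equation}
From now on, $\Pi_I$, $f_I$, and $e$ refer to $J^*$.

\subsection{Decomposition by Degree}
For $D\subseteq[r]$, define
\[
w_D\triangleq\sum_{I\subseteq D}(-1)^{|D\setminus I|}e(I),\qquad g_D\triangleq\sum_{I\subseteq D}(-1)^{|D\setminus I|}f_I.
\]
M\"obius inversion gives $e(I)=\sum_{D\subseteq I}w_D$. In particular, $\sum_Dw_D=e([r])\le1$. By \eqref{eq:commute} and $\|F\|=1$,
\[
|\langle f_I,f_{I'}\rangle-e(I\cap I')|=|\langle\Pi_{I'}f_I-f_{I\cap I'},F\rangle|\le\sqrt\zeta.
\]
Moreover,
\[
\sum_{I,I'\subseteq D}(-1)^{|D\setminus I|+|D\setminus I'|}e(I\cap I')=w_D,
\]
because, once $I\cap I'$ is fixed, each remaining element of $D$ contributes a factor $1-1-1=-1$. Expanding $\|g_D\|^2\ge0$ therefore gives
\begin{equation}\label{eq:w}
w_D\ge-4^r\sqrt\zeta.
\end{equation}

Let $p_D=\mathbb P(D\subseteq\mathbf I)$ and $p'_D=\mathbb P(D\subseteq\mathbf I')$. We always have $p_D\le\alpha^{|D|}$. If $|D|\le d$, then
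\[
p'_D\ge\alpha^{2|D|}(1-d/s)^d\ge\tfrac34\alpha^{2|D|},
\]
so $p_D\le\Lambda p'_D$. Hence the numbers $\alpha^{d+1}+\Lambda p'_D-p_D$ lie in $[0,1+\Lambda]$ for every $D$. Multiplying them by $w_D$, summing over $D$, and using \eqref{eq:w}, we find
\begin{equation}\label{eq:energy}
\E e(\mathbf I)\le\alpha^{d+1}+\Lambda\,\E e(\mathbf I')+\eta.
\end{equation}

\subsection{Return to Entropies}
Since $J^*$ contains $J$, Lemma~\ref{lem:tools}(c) bounds the left side of \eqref{eq:degree} by $n\E e(\mathbf I)$. The other half of that lemma and subadditivity of entropy give
\[
\frac{n\E e(\mathbf I')}{2\ln2}\le n-\Hh(F|\Sigma^{\mathbf I'},J^*)\le n-\Hh(F|\Sigma^{\mathbf I'})+\I(J^*;\Sigma,F).
\]
Combining these bounds with \eqref{eq:cost}, \eqref{eq:energy}, and $\frac83\ln2<2$ proves \eqref{eq:degree}.

\begin{thebibliography}{99}
\bibitem{Bash} B.~A. Bash, D.~Goeckel, and D.~Towsley, ``Limits of reliable communication with low probability of detection on AWGN channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, 2013.
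\bibitem{Bloch} M.~R. Bloch, ``Covert communication over noisy channels: A resolvability perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{WWZ} L.~Wang, G.~W. Wornell, and L.~Zheng, ``Fundamental limits of communication with low probability of detection,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{Lee} S.-H. Lee, L.~Wang, A.~Khisti, and G.~W. Wornell, ``Covert communication with channel-state information at the transmitter,'' \emph{IEEE Trans. Inf. Forensics Security}, vol.~13, 2018; arXiv:1708.02501.
\bibitem{ZBN} H.~ZivariFard, M.~R. Bloch, and A.~Nosratinia, ``Keyless covert communication via channel state information,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022; arXiv:2003.03308.
\bibitem{ZW} H.~ZivariFard and X.~Wang, ``Covert communication via action-dependent states,'' arXiv:2501.13212, 2025.
\bibitem{Weissman} T.~Weissman, ``Capacity of channels with action-dependent states,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
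\bibitem{ZWA} H.~ZivariFard, X.~Wang, and A.~Ashikhmin, ``From classical to quantum channels: Achieving positive covert rates,'' arXiv:2609.36162, 2026.
\bibitem{NY} C.~Nair and M.~Yazdanpanah, ``Sub-optimality of superposition coding region for three receiver broadcast channel with two degraded message sets,'' in \emph{Proc. IEEE ISIT}, 2017.
\bibitem{HLL} M.~Huang, Y.~Liu, and Y.~Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.
\bibitem{Agarwal} M.~Agarwal, ``Non-existence of certain kind of finite-letter mutual information characterization for a class of time-invariant Markoff channels,'' arXiv:1804.05977, 2018.
\bibitem{BSP} H.~Boche, R.~F. Schaefer, and H.~V. Poor, ``On the structure of the capacity formula for general finite state channels with applications,'' in \emph{Proc. IEEE ITW}, 2019.
\bibitem{YAG} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
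\bibitem{MHU} M.~Mondelli, S.~H. Hassani, and R.~Urbanke, ``How to achieve the capacity of asymmetric channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{WM} Y.~Wang and P.~Moulin, ``Perfectly secure steganography: Capacity, error exponents, and code constructions,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{ZY} Z.~Zhang and R.~W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, 1998.
\bibitem{Tao} T.~Tao, ``Szemer\'edi's regularity lemma revisited,'' \emph{Contrib. Discrete Math.}, vol.~1, 2006.
\bibitem{ES} B.~Efron and C.~Stein, ``The jackknife estimate of variance,'' \emph{Ann. Statist.}, vol.~9, 1981.
\bibitem{Wilkie} A.~J. Wilkie, ``Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function,'' \emph{J. Amer. Math. Soc.}, vol.~9, pp.~1051--1094, 1996.
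\bibitem{GMM} A.~G\'omez, C.~Mej\'ia, and J.~A. Montoya, ``The almost-entropic regions are not semialgebraic,'' arXiv:1510.02658, 2015.
\bibitem{EK} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\bibitem{Li} C.~T. Li, ``First-order theory of probabilistic independence and single-letter characterizations of capacity regions,'' arXiv:2108.07324, 2021.
\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge Univ. Press, 2011.
\bibitem{CM} C.~Choudhuri and U.~Mitra, ``How useful is adaptive action?'' in \emph{Proc. IEEE GLOBECOM}, 2012.
\end{thebibliography}
\end{document}
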